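\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{{\bf T}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\pf}{\noindent{\em Proof\/}. }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Topological Phases with Compactly Supported Wannier Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free-fermion phases that admit compactly supported Wannier-type
functions are determined in all ten symmetry classes and in all dimensions.
A band structure is a uniform limit of band structures with such functions
if and only if its Bloch bundle, taken together with time reversal, is
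stably trivial. No bands have to be added. In particular, contrary to the
accepted no-go theorem, strong topological phases in dimension three can be
exact ground states of gapped frustration-free Hamiltonians of finite range.
\end{abstract}

{\bf 2020 AMS classification}: Primary 19L50, Secondary 19L47, 14P05,
41A20, 82D20

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper deals with gapped, translation invariant systems of free fermions
on the lattice $\Z^d$ whose occupied bands are spanned by the translates of
finitely many finitely supported vectors. These vectors need be neither
orthogonal nor independent, and they are called {\em compactly supported
Wannier-type functions}. The same class of systems arises when one asks for
an exact Gaussian tensor network representation of the ground state
\cite{DR,WTSC}, or for a frustration-free Hamiltonian of finite range
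\cite{OMWP}. The problem is to find which topological phases of the tenfold
classification \cite{Kit,RSFL} contain such a system.

Dubail and Read \cite{DR} found an obstruction: the bundle of occupied
states must be stably trivial as a complex vector bundle (for flat bands see
also \cite{CMST}). They left open the case of the phases that are nontrivial
only because of a symmetry. Read \cite{Read} extended the obstruction to the
two classes whose only symmetry is time reversal, and gave an answer for all
ten classes. According to this answer, only the invariants inherited from
dimensions zero and one can occur, so that no strong phase occurs for
$d\ge2$. Ono, Masaoka, Watanabe, and Po \cite{OMWP} deduced from it the same
restriction on gapped frustration-free Hamiltonians and conjectured its
analog for crystalline symmetries.

We show that this answer fails for $d\ge3$, and we solve the problem.
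Call the bundle of occupied states, with the action of time reversal if there
is one, the {\em Bloch bundle}. Our main result (Theorem~\ref{main}) reads
as follows.
\begin{quote}\em
In each of the ten classes and in every dimension, a band structure can be
uniformly approximated by band structures with compactly supported
Wannier-type functions, with the same symmetries and the same number of
bands, if and only if its Bloch bundle is stably trivial.
\end{quote}
Thus chiral and particle-hole symmetries produce no obstructions of their
own. In dimension three one obtains all phases of the classes AIII, CI, and
CII, and precisely those strong phases of class DIII whose winding number is
even. The phases with trivial Bloch bundle have been listed in the study of
{\em exponentially\/} localized Wannier functions \cite{LTNB,SNSSK}. Our
theorem says that the list for compactly supported functions is the same.

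We now describe the contents of the sections.

In Sec.~\ref{srat} we recall that the existence of compactly supported
Wannier-type functions is equivalent to the rationality of the spectral
projection on the Brillouin torus, and we reproduce the known obstruction.

The main difficulty is met in Sec.~\ref{spair}. Topological phases are
generated by Dirac symbols $\gamma(f)$, where $\gamma$ is a Clifford
multiplication and $f$ is a nowhere vanishing vector of trigonometric
polynomials. The spectral projection involves $\gamma(f)/|f|$, and the
square root in $|f|$ destroys rationality. We construct two polynomial
vectors $f_+$ and $f_-$ that have {\em the same length at every point},
although the first defines a map of degree $\pm1$ to the sphere and the
second a contractible map. In the quotient
\[
\gamma(f_+)\,\gamma(f_-)^{-1}
\]
the square roots cancel, while the homotopy class is that of $\gamma(f_+)$.

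In Sec.~\ref{sgauge} we deduce, with the help of equivariant Bott
periodicity, that rational gauge transformations are dense among continuous
ones. In Sec.~\ref{sband} this is applied to band structures. The
approximation results of these two sections also allow any point group that
acts by signed permutations of the coordinates. For analytic band structures
the error decays exponentially with the size of the supports.

Section~\ref{stable} contains the resulting periodic table. Examples are
collected in Sec.~\ref{sex}. The first of them is a four-band model on $\Z^3$
with winding number $\pm1$ whose Wannier functions are supported in a
$3\times3\times3$ cube. It can be checked by hand, without any $K$-theory.

\section{Rational band structures\label{srat}}

Let $\T^d=(\R/2\pi\Z)^d$. A matrix function on $\T^d$ is said to be
{\em rational\/} if it has the form $p/q$, where $p$ is a matrix trigonometric
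polynomial and $q$ is a real trigonometric polynomial without zeros on
$\T^d$. Sums, products, and transposes of rational functions are rational.
By Cramer's rule, so is the inverse of an everywhere invertible rational
function.

To treat unitary and antiunitary symmetries together, we work over the real
numbers. We fix a compact Lie group $G$, a continuous homomorphism
$\varepsilon:G\to\{\pm1\}$, and a continuous action of $G$ on $\T^d$ by signed
permutations of the coordinates $k_1,\dots,k_d$. We put
\[
G_+=\ker\varepsilon .
\]
A {\em $G$-module\/} is a finite-dimensional Euclidean space with an
orthogonal action of $G$. The corresponding product bundle is denoted by the
same letter.

\begin{definition}\rm
A {\em band structure\/} on a $G$-module $H$ is a continuous function
$Q:\T^d\to{\rm End}\,H$ such that
\begin{equation}\label{sym}
Q^t=Q,\qquad Q^2=1,\qquad Q(gk)=\varepsilon(g)\,gQ(k)g^{-1}\quad(g\in G).
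\end{equation}
Its {\em Bloch bundle\/} is the $G_+$-bundle
\[
E(Q)=\im P,\qquad P=(1-Q)/2 .
\]
\end{definition}

One should think of $Q$ as the sign of a gapped Bloch Hamiltonian. Since
$k=0$ is a fixed point, $Q(0)$ is a constant band structure. The Bloch bundle
is called {\em stably trivial\/} if $E(Q)\oplus M\simeq M'$ for some
$G_+$-modules $M$ and $M'$. Restricting to $k=0$, we see that this is
equivalent to the equality
\begin{equation}\label{triv}
[E(Q)]=[E(Q(0))]\in KO_{G_+}(\T^d).
\end{equation}

The {\em ten classes\/} are obtained as follows (cf.\ \cite{FM}). The space
$H$ is Hermitian, and $G$ contains the scalars $U(1)$, which lie in $G_+$ and
act trivially on the torus. Thus $Q$ is complex linear. The other possible
generators of $G$ are
\[
\begin{array}{lllll}
\mbox{time reversal }\Theta: & \mbox{antiunitary}, & \Theta^2=\pm1, &
 k\mapsto-k, & \varepsilon=1;\\
\mbox{particle-hole symmetry }\Xi: & \mbox{antiunitary}, & \Xi^2=\pm1, &
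 k\mapsto-k, & \varepsilon=-1;\\
\mbox{chiral symmetry }S: & \mbox{unitary}, & S^2=1, &
 k\mapsto k, & \varepsilon=-1.
\end{array}
\]
Either at most one of them is present, or all three are, and then $S$ is
proportional to $\Theta\Xi$. The group $G_+$ is generated by $U(1)$ and
$\Theta$, if the latter is present. Accordingly, $E(Q)$ is a complex, Real, or
Quaternionic bundle. Condition (\ref{triv}) is the usual stable triviality of
such a bundle, because the summands of $M$ and $M'$ on which $U(1)$ acts with
other weights can be discarded.

The next proposition restates the definitions used in \cite{DR,Read,OMWP} in
a form convenient for us.

\begin{proposition}\label{equiv}
For a band structure $Q$ in one of the ten classes, the following conditions
are equivalent:
\begin{enumerate}
\item[\rm(i)] finitely many trigonometric polynomial sections span $E(Q)$ at
every point of $\T^d$;
\item[\rm(ii)] $Q$ is rational;
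\item[\rm(iii)] $Q={\rm sign}\,h$, where $h$ is everywhere invertible, obeys
the same symmetry relations as $Q$, and has the form
\begin{equation}\label{ff}
h=\Psi\Psi^*-\Phi\Phi^*,\qquad \Psi^*\Phi=0,
\end{equation}
with matrix trigonometric polynomials $\Phi$ and $\Psi$.
\end{enumerate}
\end{proposition}

\pf Assume (i), and let $\Phi$ be the matrix whose columns are the given
sections. The Hermitian $n\times n$ matrix $B=\Phi\Phi^*$ has range $E(Q)$
and hence constant rank $m$. Its characteristic polynomial is
$\lambda^{n-m}r(\lambda)$, where the coefficients of $r$ are real
trigonometric polynomials and $r(0)$ has no zeros. Then $1-P=r(B)/r(0)$,
which gives (ii).

Assume (ii). Multiplying together the finitely many $G$-translates of a
denominator of $P$, we get an invariant denominator $q$. Put $\Phi=qP$ and
$\Psi=q(1-P)$. Then $h=q^2Q$ satisfies (iii).

Finally, under (iii) the ranges of $\Phi$ and $\Psi$ are orthogonal and span
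$H$. Therefore $E(Q)=\im\Phi$, which is (i).
\epf

The inverse Fourier transforms of the sections in (i) are the compactly
supported Wannier-type functions. Formula (\ref{ff}) is the criterion of
\cite{OMWP} for a quadratic Hamiltonian of finite range to be
frustration-free. Rationality is also the condition under which the ground
state of a gapped system is a free-fermion tensor network state in the sense
of \cite{DR}.

The following obstruction is due to Dubail and Read \cite{DR} in the complex
case and to Read \cite{Read} in the Real and Quaternionic cases. We include
the proof, which is short.

\begin{proposition}\label{obstr}
In each of the ten classes, a rational band structure has a stably trivial
Bloch bundle.
\end{proposition}

\pf The commutant of $G_+$ in ${\rm End}\,H$ is a matrix algebra $M_r(F)$.
Here $F=\C$ if there is no time reversal, $F=\R$ if $\Theta^2=1$, and
$F={\bf H}$ if $\Theta^2=-1$. A trigonometric polynomial $\sum p_ne^{ink}$
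with values in ${\rm End}_\C H$ is $G_+$-equivariant if and only if all $p_n$
lie in $M_r(F)$. We can choose the denominator of $P$ to be even. Then $P$ is
an idempotent in $M_r(\Lambda)$, where the ring $\Lambda$ is obtained from
$F[z_1,\dots,z_d]$, $z_l=e^{ik_l}$, by inverting the $z_l$ and all real even
trigonometric polynomials without zeros. The inverted elements are central.

The module $P\Lambda^r$ is the localization of a finitely generated
$F[z_1,\dots,z_d]$-module. The latter has a finite resolution by finitely
generated free modules. This follows from Hilbert's syzygy theorem and
Grothendieck's theorem $K_0(F[z_1,\dots,z_d])=\Z$, both of which hold over a
division ring (see \cite[Ch.~XII]{Bass}). After localization the resolution
splits, since $P\Lambda^r$ is projective. Hence
\[
P\Lambda^r\oplus\Lambda^{m}\simeq\Lambda^{m'}
\]
for some $m$ and $m'$. This isomorphism and its inverse are given by matrices
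over $\Lambda$, which are continuous $G_+$-equivariant functions on the torus.
They provide a stable trivialization of $E(Q)$.
\epf

\section{Two polynomial maps of equal length\label{spair}}

Let $I\subset\{1,\dots,d\}$ be nonempty, and let $G_I\subset G$ be the
subgroup of finite index that preserves the set of coordinates $I$ up to sign.
Consider the $G_I$-module
\[
V_I=\R e\oplus\R^I ,
\]
where the unit vector $e$ is fixed and $\R^I$ carries the action by signed
permutations. Let $S(V_I)$ be its unit sphere. We define the
{\em collapse map\/} $\kappa_I:\T^d\to S(V_I)$ by
\[
\kappa_I(k)=\frac{(|t|^2-1)\,e+2t}{|t|^2+1},\qquad
t=\Bigl(\tan\frac{k_l}2\Bigr)_{l\in I},
\]
and by $\kappa_I(k)=e$ if $k_l=\pi$ for some $l\in I$. This map is continuous
and $G_I$-equivariant.

We introduce two scalar trigonometric polynomials
\[
a=\sum_{l\in I}(1-\cos k_l),\qquad b=\prod_{l\in I}(1+\cos k_l)
\]
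and two trigonometric polynomials $x,y$ with values in $\R^I$,
\[
x_l=\sin k_l,\qquad y_l=\sin k_l\prod_{m\in I,\ m\ne l}(1+\cos k_m).
\]
The pair $(a,x)$ is the familiar symbol of the Wilson--Dirac operator. Set
\begin{equation}\label{fpm}
f_+=(a-b)\,e+x+y,\qquad f_-=(a+b)\,e+x-y .
\end{equation}
Both maps $f_\pm:\T^d\to V_I$ are $G_I$-equivariant.

\begin{lemma}\label{pair}
We have
\begin{equation}\label{rho}
|f_+|^2=|f_-|^2=\rho,\qquad \rho=a^2+b^2+|x|^2+|y|^2>0 .
\end{equation}
As equivariant maps to $S(V_I)$, the map $f_+/\sqrt\rho$ is homotopic to
$\kappa_I$, and $f_-/\sqrt\rho$ is homotopic to the constant $e$.
\end{lemma}

\pf Since $\sin^2k_l=(1-\cos k_l)(1+\cos k_l)$, we have
$x_ly_l=(1-\cos k_l)\,b$. Summation over $l$ gives
\[
\langle x,y\rangle=ab .
\]
Therefore $|f_\pm|^2=\rho\mp2ab\pm2\langle x,y\rangle=\rho$.

The functions $a$ and $b$ are nonnegative. If $a=0$, then $k_l=0$ for all
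$l\in I$, and so $b=2^{|I|}$. Thus $a+b>0$ everywhere. It follows that
$\rho>0$, and that the segment from $f_-(k)$ to $e$ never meets the origin.

Let us check that the segment from $f_+(k)$ to $\kappa_I(k)$ does not meet
the origin either. There are three cases.
\begin{itemize}
\item If $k_l=\pi$ for some $l\in I$, then $\kappa_I=e$, $b=0$, and
$\langle f_+,e\rangle=a>0$.
\item If $t=0$, then $\kappa_I=-e$ and $f_+=-2^{|I|}e$.
\item If $t$ is finite and nonzero, then $y=bt$ and $\langle t,x\rangle=a$.
Hence $\langle t,f_+\rangle=a+b|t|^2>0$, and also
$\langle t,\kappa_I\rangle>0$.
\end{itemize}
Projecting the two linear homotopies radially to the sphere, we obtain the
desired equivariant homotopies.
\epf

Let $K$ be a compact Lie group and $V$ a $K$-module. A {\em Clifford
multiplication\/} is an equivariant linear map
\[
\gamma:V\to{\rm Hom}(M^0,M^1),\qquad \gamma(v)^t\gamma(v)=|v|^2,
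\]
where $M^0$ and $M^1$ are $K$-modules of the same dimension. This is the same
thing as a finite-dimensional graded equivariant module over the Clifford
algebra of $V$. For $V=V_I$ and $K=G_I$ we identify $M^0$ with $M^1$ by means
of $\gamma(e)$. In other words, we assume that $M^0=M^1=M$ and $\gamma(e)=1$.

\begin{proposition}\label{dirac}
For every Clifford multiplication $\gamma:V_I\to{\rm End}\,M$, the map
$\gamma\circ\kappa_I:\T^d\to O(M)$ is $G_I$-equivariantly homotopic to the
rational map
\begin{equation}\label{rat}
\gamma(f_+)\,\gamma(f_-)^{-1}=\frac1\rho\,\gamma(f_+)\,\gamma(f_-)^t .
\end{equation}
\end{proposition}

\pf By (\ref{rho}) and the linearity of $\gamma$, the function (\ref{rat}) is
equal to
\[
\gamma(f_+/\sqrt\rho)\;\gamma(f_-/\sqrt\rho)^{-1}.
\]
Both factors are orthogonal. The homotopies of Lemma~\ref{pair} deform the
first into $\gamma\circ\kappa_I$ and the second into $\gamma(e)^{-1}=1$.
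\epf

\begin{remark}\rm
The product in the proof is rational because it is even with respect to the
change of sign of $\sqrt\rho$. With a single vector $f$ one can form the even
expression $\gamma(f)^2/|f|^2$, as in the classical construction of regular
maps of even degree into odd-dimensional spheres \cite[Ch.~13]{BCR}. This
doubles the homotopy class. It therefore misses all odd winding numbers and
all invariants of order two, which is why the second vector is needed.
\end{remark}

\section{From continuous to rational gauge transformations\label{sgauge}}

A {\em gauge transformation\/} of a $G$-module $M$ is a continuous map
\[
u:\T^d\to O(M),\qquad u(gk)=g\,u(k)\,g^{-1}.
\]
Gauge transformations form a topological group ${\cal U}(M)$ with respect to
the uniform norm. The rational ones form a subgroup. Its closure, which is
again a subgroup, will be denoted by ${\cal A}(M)$.

\begin{theorem}\label{gauge}
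Every gauge transformation is a uniform limit of rational gauge
transformations of the same module: ${\cal A}(M)={\cal U}(M)$.
\end{theorem}

The proof takes three steps. The first two show that membership in
${\cal A}(M)$ depends only on the class of $u$ in $K$-theory. In the third we
find rational representatives for a system of generators.

\subsection*{Step 1. Reduction to homotopy classes}

Let $u\in{\cal U}(M)$ and $\|u-1\|<2$. The Cayley transform
\[
\alpha=(1-u)(1+u)^{-1}
\]
is a continuous equivariant function with skew-symmetric values. Its Fej\'er
means $\alpha_\nu$ converge to it uniformly. They are skew-symmetric
trigonometric polynomials, and they are equivariant, because the product
Fej\'er kernel is invariant under signed permutations. Hence the rational gauge
transformations $(1-\alpha_\nu)(1+\alpha_\nu)^{-1}$ converge to $u$.

Thus the subgroup ${\cal A}(M)$ contains a neighborhood of the identity.
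Consequently, it is open and closed, and {\em a gauge transformation homotopic
to a rational one belongs to ${\cal A}(M)$}. (In the absence of symmetries
this is a special case of a theorem of Bochnak and Kucharz \cite{BK}.)

\subsection*{Step 2. Removal of constant summands}

Here we use the linear fractional transformation of network theory
\cite{Red}. We state the lemma so that it covers band structures as well. Let
$\chi$ be either the trivial character of $G$ or $\varepsilon$. A function $w$
is called {\em $\chi$-equivariant\/} if $w(gk)=\chi(g)\,gw(k)g^{-1}$.

\begin{lemma}\label{cancel}
Let $w:\T^d\to O(M)$ and a constant $J\in O(N)$ be $\chi$-equivariant. If
$w\oplus J$ is a uniform limit of rational $\chi$-equivariant maps to
$O(M\oplus N)$, then $w$ is a uniform limit of rational $\chi$-equivariant maps
to $O(M)$. If $J$ and the former maps have symmetric values, then the latter
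can be chosen with symmetric values.
\end{lemma}

\pf Write an approximation to $w\oplus J$ in block form,
\[
W=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
\]
If the approximation is close enough, then $J+D$ is close to $2J$ and hence
invertible. We put
\[
w'=A-B(J+D)^{-1}C .
\]
This function is rational, and it tends to $w$ as $W\to w\oplus J$. It is
$\chi$-equivariant, since $\chi^3=\chi$. It is symmetric if $W$ and $J$ are.
To prove that it is orthogonal, take $v\in M$ and set $n=-(J+D)^{-1}Cv$. Then
\[
W(v,n)=(w'v,\,-Jn).
\]
Since $W$ and $J$ preserve lengths, $|w'v|=|v|$.
\epf

Recall that for a compact $G$-pair $(X,Y)$ the group $KO_G^{-1}(X,Y)$ consists
of the homotopy classes of equivariant maps $(X,Y)\to(O(M),1)$, taken up to
addition of identity maps of arbitrary $G$-modules. The group law is given by
direct sum or, equivalently, by product. For the general properties of this
cohomology theory we refer to \cite{Seg}.

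The classes of rational gauge transformations form a subgroup
\[
{\cal R}\subset KO_G^{-1}(\T^d).
\]
Suppose that $u\in{\cal U}(M)$ and $[u]\in{\cal R}$. Then $u\oplus1_N$ is
homotopic to a rational gauge transformation for some $N$. By Step~1 it lies
in ${\cal A}(M\oplus N)$, and Lemma~\ref{cancel} with $J=1$ gives
$u\in{\cal A}(M)$. So it remains to show that ${\cal R}$ is the whole group.

\subsection*{Step 3. Generators of the group $KO_G^{-1}(\T^d)$}

We use Bott periodicity in the following form.
\begin{quote}\em
Let $K$ be a compact Lie group and $V$ a $K$-module. The group $KO_K(V)$ with
compact supports is generated by the difference elements $[M^0,M^1,\gamma]$
of Clifford multiplications.
\end{quote}
For trivial $K$ this is the theorem of Atiyah, Bott, and Shapiro \cite{ABS}.
The equivariant theory is due to Karoubi (see \cite{Kar}) and Kasparov
\cite[\S5]{Kas}. Let us indicate how the above wording follows from \cite{Kas}.
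The product with the Bott element is an isomorphism
\[
KKO^K({\rm Cl}(V),\R)\longrightarrow KO_K(V),
\]
which takes a finite-dimensional graded Clifford module to its difference
element. In an arbitrary cycle on the left-hand side, averaging changes the
self-adjoint Fredholm operator by a compact one and makes it commute exactly
with $K$ and, in the graded sense, with ${\rm Cl}(V)$. The cycle is then
equivalent to the kernel of this operator, which is a finite-dimensional graded
module.

Take $K=G_I$ and $V=V_I$. The unit ball of $V_I$ contracts equivariantly to
$e$, so the coboundary map
\[
KO^{-1}_{G_I}(S(V_I),e)\longrightarrow KO_{G_I}(V_I)
\]
is an isomorphism. Up to sign, it sends $\gamma|_{S(V_I)}$ to the difference
element of $\gamma$. Hence the maps $\gamma|_{S(V_I)}$ generate
$KO^{-1}_{G_I}(S(V_I),e)$.

For a $G_I$-equivariant map $v:\T^d\to O(M)$, we define a gauge transformation
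of the induced module $\bigoplus_{g\in G/G_I}gM$ by
\[
({\rm Ind}\,v)(k)=\bigoplus_{g\in G/G_I}g\,v(g^{-1}k)\,g^{-1}.
\]
Induction preserves both homotopies and rationality. By
Proposition~\ref{dirac}, the gauge transformations
\[
u_{I,\gamma}={\rm Ind}\,(\gamma\circ\kappa_I)
\]
therefore have classes in ${\cal R}$. We claim that, together with the
constant gauge transformations, they generate $KO_G^{-1}(\T^d)$. The argument
is an equivariant version of the usual decomposition into strong and weak
invariants \cite{Kit}.

Let $X_j\subset\T^d$ be the set of points with at most $j$ coordinates
different from $\pi$. It is closed and $G$-invariant. The set $X_0$ is a point,
and $X_d=\T^d$. The difference $X_j\setminus X_{j-1}$ is the disjoint union of
the open cells
\[
C_I=\{k:\ k_l\ne\pi\ \mbox{if and only if}\ l\in I\},\qquad |I|=j .
\]
The group $G$ permutes these cells, the stabilizer of $C_I$ is $G_I$, and
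$\kappa_I$ identifies $C_I$ with $S(V_I)\setminus\{e\}$. Consequently,
restriction to the cells gives an isomorphism
\begin{equation}\label{cells}
KO_G^{-1}(X_j,X_{j-1})\simeq\bigoplus_I KO_{G_I}^{-1}(S(V_I),e),
\end{equation}
where $I$ runs over representatives of the orbits of $j$-element subsets.

The map $\kappa_I$ is equal to $e$ on $X_j\setminus C_I$. Hence $u_{I,\gamma}$
is the identity on $X_{j-1}$ and on the $j$-cells outside the orbit of $C_I$,
while on $C_I$ it is the direct sum of $\gamma\circ\kappa_I$ and an identity
map. This means that the restrictions to $X_j$ of the maps $u_{I,\gamma}$ with
$|I|=j$ generate the group (\ref{cells}).

Now let $\xi\in KO_G^{-1}(\T^d)$. Subtracting the class of a constant map, we
can assume that $\xi|_{X_0}=0$. If $\xi|_{X_{j-1}}=0$, then by the exact
sequence of the pair $\xi|_{X_j}$ comes from the group (\ref{cells}).
Subtracting an integer combination of the classes $[u_{I,\gamma}]$ with
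$|I|=j$, we achieve $\xi|_{X_j}=0$. For $j=d$ we arrive at zero. This proves
the claim. Thus ${\cal R}=KO_G^{-1}(\T^d)$, and Theorem~\ref{gauge} follows.
\epf

\section{An approximation theorem for band structures\label{sband}}

We begin with the general symmetry groups of Sec.~\ref{srat}. For them, the
possibility of rational approximation depends only on the stable class of the
Bloch bundle.

\begin{theorem}\label{general}
Let $Q$ and $Q_0$ be band structures on a $G$-module $H$. Suppose that $Q_0$
is rational and that
\[
[E(Q)]=[E(Q_0)]\in KO_{G_+}(\T^d).
\]
Then $Q$ is a uniform limit of rational band structures on $H$.
\end{theorem}

\pf We shall find a constant band structure $J$ on some $G$-module $N$ and a
gauge transformation $u$ of $H\oplus N$ such that
\begin{equation}\label{conj}
Q\oplus J=u\,(Q_0\oplus J)\,u^{-1}.
\end{equation}
By assumption, for some $G_+$-module $M$ there is an isomorphism of
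$G_+$-bundles
\[
u_-:E(Q_0)\oplus M\longrightarrow E(Q)\oplus M .
\]
Using the polar decomposition, we make it an isometry.

Suppose first that $G=G_+$. The orthogonal complements of $E(Q_0)$ and $E(Q)$
also have equal classes. So there is an equivariant isometry
$u_+:E(Q_0)^\perp\oplus M'\to E(Q)^\perp\oplus M'$. We take $N=M\oplus M'$,
$J=(-1)\oplus1$, and $u=u_-\oplus u_+$.

Suppose now that $G\ne G_+$, and choose $s\in G\setminus G_+$. Let
$N=M\oplus sM$ be the $G$-module induced by $M$, and let $J=(-1)\oplus1$. Then
$J$ satisfies (\ref{sym}), and $u_-$ maps the negative eigenbundle of
$Q_0\oplus J$ onto that of $Q\oplus J$. By (\ref{sym}), for any band structure
the element $s$ carries the negative eigenspace at $s^{-1}k$ onto the positive
eigenspace at $k$. Hence the formula
\[
u_+(k)=s\,u_-(s^{-1}k)\,s^{-1}
\]
defines an isometry of the positive eigenbundles. Since $u_-$ is
$G_+$-equivariant, $u_+$ is the same for all $s\in G\setminus G_+$. It follows
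that $u=u_-\oplus u_+$ is $G$-equivariant.

In both cases (\ref{conj}) holds. By Theorem~\ref{gauge}, $u$ is a limit of
rational gauge transformations $u_\nu$. The rational band structures
$u_\nu(Q_0\oplus J)u_\nu^{-1}$ converge to $Q\oplus J$. It remains to apply
Lemma~\ref{cancel} with $\chi=\varepsilon$ and to note that a symmetric
orthogonal matrix has square $1$.
\epf

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $Q$ be a band structure on $H$ in one of the ten classes, in any dimension
$d$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $Q$ is a uniform limit of rational band structures on $H$;
\item[\rm(b)] $Q$ is homotopic to a rational band structure on $H$;
\item[\rm(c)] $Q\oplus J$ is homotopic to a rational band structure for some
constant band structure $J$ of the same class;
\item[\rm(d)] the Bloch bundle $E(Q)$ is stably trivial.
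\end{enumerate}
\end{theorem}

\pf If $\|Q-Q'\|<1$, then ${\rm sign}\,((1-\tau)Q+\tau Q')$, $0\le\tau\le1$,
is a homotopy of band structures. So (a) implies (b), and (b) trivially implies
(c). Homotopic band structures have isomorphic Bloch bundles. Hence (c)
implies (d) by Proposition~\ref{obstr}. Finally, (d) implies (a) by
(\ref{triv}) and Theorem~\ref{general} with $Q_0=Q(0)$.
\epf

If $Q$ is the sign of a gapped Hamiltonian with exponentially decaying
hopping, then it is real analytic. In this case we can estimate the rate of
approximation. We say that a rational function has {\em degree at most $R$} if
it can be written as $p/q$ with all frequencies of $p$ and $q$ in $[-R,R]^d$.
For such a band structure, the columns of $qP$ give Wannier-type functions
supported in this cube.

\begin{corollary}\label{rate}
Let $Q$ be real analytic and satisfy the assumptions of
Theorem~{\rm\ref{general}} or the conditions of Theorem~{\rm\ref{main}}. Then
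there are constants $C,c>0$ and, for all large $R$, rational band structures
$Q^{(R)}$ on $H$ of degree at most $R$ such that
\[
\|Q-Q^{(R)}\|\le Ce^{-cR}.
\]
\end{corollary}

\pf Fix a rational band structure $Q_1$ with $\|Q-Q_1\|<1$. The product $QQ_1$
is a gauge transformation, and $\|QQ_1-1\|<1$. Let $u$ be its principal square
root. Then $Q_1uQ_1=(Q_1Q)^{1/2}=u^{-1}$, whence
\[
uQ_1u^{-1}=u^2Q_1=Q .
\]
The Cayley transform $\alpha$ of $u$ is real analytic. The partial sums
$\alpha_\nu$ of its Fourier series over the cubes $[-\nu,\nu]^d$ are
skew-symmetric and equivariant, and they converge to $\alpha$ exponentially
fast. Put $u_\nu=(1-\alpha_\nu)(1+\alpha_\nu)^{-1}$. The band structures
$u_\nu Q_1u_\nu^{t}$ converge to $Q$ exponentially fast, and by Cramer's rule
their degrees are $O(\nu)$.
\epf

\section{The periodic table\label{stable}}

In the three chiral classes condition (d) of Theorem~\ref{main} holds
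automatically.

\begin{corollary}\label{chiral}
Every band structure of class {\rm AIII}, {\rm BDI}, or {\rm CII} is a uniform
limit of rational band structures with the same symmetries and the same number
of bands.
\end{corollary}

\pf In these classes $S$ commutes with $G_+$. Since $S$ interchanges $E(Q)$ and
its orthogonal complement, the map $1+S$ is a $G_+$-isomorphism of $E(Q)$ onto
the product bundle with fiber $\ker(S-1)$.
\epf

By a {\em strong phase\/} we mean the stable homotopy class, modulo constant
band structures, of a band structure pulled back from the sphere by the
collapse map $\kappa=\kappa_{\{1,\dots,d\}}$. The groups of strong phases are
given by the periodic table \cite{Kit,RSFL}.

\begin{corollary}\label{table}
For $d\ge1$, the strong phases that have a representative with compactly
supported Wannier-type functions are given by the table below. A plain entry
means that the whole group is realized. An entry in parentheses means that only
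its zero element is realized. The entry $\Z^{\rm ev}$ means that the group is
$\Z$ and exactly its even elements are realized.
\[
\begin{array}{l|cccccccc}
d\bmod 8 &1&2&3&4&5&6&7&8\\ \hline
{\rm A}   &0&(\Z)&0&(\Z)&0&(\Z)&0&(\Z)\\
{\rm AIII}&\Z&0&\Z&0&\Z&0&\Z&0\\ \hline
{\rm AI}  &0&0&0&(2\Z)&0&(\Z_2)&(\Z_2)&(\Z)\\
{\rm BDI} &\Z&0&0&0&2\Z&0&\Z_2&\Z_2\\
{\rm D}   &\Z_2&(\Z)&0&0&0&(2\Z)&0&\Z_2\\
{\rm DIII}&\Z_2&(\Z_2)&\Z^{\rm ev}&0&0&0&2\Z&0\\
{\rm AII} &0&(\Z_2)&(\Z_2)&(\Z)&0&0&0&(2\Z)\\
{\rm CII} &2\Z&0&\Z_2&\Z_2&\Z&0&0&0\\
{\rm C}   &0&(2\Z)&0&\Z_2&\Z_2&(\Z)&0&0\\
{\rm CI}  &0&0&2\Z&0&\Z_2&(\Z_2)&\Z^{\rm ev}&0
\end{array}
\]
\end{corollary}

\pf The induction in Step~3 of Sec.~\ref{sgauge}, carried out on $X_{d-1}$ for
the group $G_+$, shows that every element of $KO^{-1}_{G_+}(X_{d-1})$ extends to
$\T^d$. By the exact sequence of the pair $(\T^d,X_{d-1})$, the map $\kappa^*$
is therefore injective on the reduced $KO_{G_+}$-group of the sphere. By
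Theorem~\ref{main}, the realizable strong phases form the kernel of the
homomorphism that forgets all symmetries outside $G_+$.

For A, AI, and AII this homomorphism is the identity. For AIII, BDI, and CII it
is zero by Corollary~\ref{chiral}. The four remaining homomorphisms are known
from the theory of exponentially localized Wannier functions (see
\cite{LTNB,SNSSK}). The maps ${\rm D}\to{\rm A}$ and ${\rm C}\to{\rm A}$ vanish
on the groups $\Z_2$, because their target has no torsion. They are injective
for $d\equiv2,6$, where the invariant is a Chern number. The map
${\rm DIII}\to{\rm AII}$ has zero target for $d\equiv1,7$, is an isomorphism for
$d\equiv2$, and is the reduction modulo $2$ for $d\equiv3$. For
${\rm CI}\to{\rm AI}$ the same holds with $d$ shifted by $4$.
\epf

The columns $d=1$ and $d=2$ agree with \cite{Read}. The discrepancy begins at
$d=3$.

\section{Examples\label{sex}}

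\noindent
{\bf 1.} Let $d=3$ and $I=\{1,2,3\}$, let $a,b,x,y$ be as in Sec.~\ref{spair},
and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. Consider
the $2\times2$ matrices
\[
X=(a-b)+i\sigma\cdot(x+y),\qquad Y=(a+b)+i\sigma\cdot(x-y).
\]
By (\ref{rho}), $X^*X=Y^*Y=\rho$. We put
\[
\Phi=\begin{pmatrix}Y\\-X\end{pmatrix},\qquad
\Psi=S\Phi=\begin{pmatrix}Y\\ X\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $\Psi^*\Phi=0$, and (\ref{ff}) gives a frustration-free Hamiltonian of
class AIII and of finite range,
\[
h=\Psi\Psi^*-\Phi\Phi^*=2\rho\begin{pmatrix}0&U^*\\ U&0\end{pmatrix},
\qquad U=XY^{-1}:\T^3\to SU(2).
\]
Its eigenvalues are $\pm2\rho$. The function $a+b$ is affine in each
$\cos k_l$, so its minimum is attained on $\{0,\pi\}^3$, and it equals $2$.
Hence $\rho\ge(a+b)^2\ge4$, and $h$ has no spectrum in $(-8,8)$.

The two columns of $\Phi$ form a basis of the occupied space at every $k$,
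since $\Phi^*\Phi=2\rho$. Their frequencies lie in $\{-1,0,1\}^3$. Thus the
occupied subspace of $\ell^2(\Z^3,\C^4)$ has a Riesz basis formed by the
translates of two vectors supported in a $3\times3\times3$ cube. The chiral
partners of these vectors do the same for the empty subspace.

The strong invariant of $h$ is the winding number of $U$, that is, its degree
as a map to $SU(2)=S^3$. We have
\[
U+1=(X+Y)Y^{-1}=2(a+i\sigma\cdot x)\,Y^{-1}.
\]
So $U=-1$ only at $k=0$. Since $Y(0)=8$, near this point
\[
U=-1+\frac i4\,\sigma\cdot k+O(|k|^2).
\]
Therefore $-1$ is a regular value with a single preimage, and {\em the winding
number is $\pm1$}.

This contradicts the statement, made in \cite{Read} and used in \cite{OMWP},
that compactly supported Wannier-type functions exclude strong phases for
$d>1$. The statement is true for class AIII if $U$ itself is a trigonometric
polynomial. In that case $U$ is invertible over the ring of Laurent
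polynomials, and the group $K_1$ of this ring carries only one-dimensional
winding numbers (see \cite{Bass,Read,LLG}). But the existence of Wannier-type
functions only makes $U$ rational. In our example
$\det X=\det Y=\rho$ is not a unit of the Laurent ring, and the argument with
$K_1$ does not apply. What that argument does show is that the compactly
supported Wannier functions in this phase cannot be chosen orthonormal.

\medskip\noindent
{\bf 2.} In a basis in which $S$ is diagonal, a band structure of class CI or
DIII is given by a unitary off-diagonal block $q$ with $q(-k)^T=q(k)$ or
$q(-k)^T=-q(k)$, respectively \cite{RSFL}. With $U$ from the first example, set
\[
q_{\rm CI}(k)=U(k)\,U(-k)^T,\qquad q_{\rm DIII}(k)=U(k)\,i\sigma_2\,U(-k)^T .
\]
These functions are rational and satisfy the required relations. Transposition
and the substitution $k\mapsto-k$ each reverse the sign of the
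three-dimensional winding number. Hence both functions have winding number
$\pm2$. The first generates the strong phases of class CI in dimension three.
The second generates all strong phases of class DIII that are allowed by
Corollary~\ref{table}.

\medskip\noindent
{\bf 3.} Let $g\in SU(2)$ cover a rotation $R$ of the cube. The functions $a$
and $b$ are invariant under $R$, while $x$ and $y$ are equivariant. Therefore
\[
X(Rk)=gX(k)g^{-1},\qquad Y(Rk)=gY(k)g^{-1},
\]
and the Hamiltonian of the first example has the full rotational symmetry of
the cube. It was conjectured in \cite{OMWP} that gapped frustration-free
free-fermion Hamiltonians with crystalline symmetry carry only the stable
topology that can be built from zero- and one-dimensional blocks. A state built
from such blocks has zero three-dimensional winding number. So the conjecture
is false in the presence of chiral symmetry.

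For point groups of signed permutations, Theorem~\ref{general} gives rational
approximations of every band structure with stably trivial Bloch bundle. This
condition is no longer necessary, since atomic orbitals may be centered away
from the origin, and we do not claim a complete criterion here. Hexagonal and
nonsymmorphic groups are not covered at all. We leave open whether, for every
space group, a band structure has rational approximations exactly when the
class of its Bloch bundle is a difference of classes of atomic bundles.

\end{document}
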